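\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\whp}{\textit{whp}}
\newcommand{\e}{\epsilon}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\E}{\mathbf{E}}
\newcommand{\diam}{\operatorname{diam}}

\title[Rainbow connection at the connectivity threshold]{A Short Proof for Rainbow Connection at the Connectivity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rainbow connectivity $rc(G)$ of a connected graph $G$ is the least number of colors in an edge
coloring for which every two vertices are joined by a path with no repeated color. Frieze and
Tsourakakis proved that if $G=G(n,p)$ and $p=\frac{\log n+\omega}{n}$, where $\omega\to\infty$ and
$\omega=o(\log n)$, then with high probability $rc(G)\sim\max\{Z_1,\frac{\log n}{\log\log n}\}$.
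Here $Z_1$ counts the vertices of degree one.

We give a short, self-contained proof of this theorem. We color almost all of the edges
deterministically, so that a typical vertex has an outgoing edge of every color. Counting edges then
shows that the set of vertices reachable along rainbow paths grows factorially, and a few reserved
random edges join these sets. The proof also gives the exact value $rc(G)=Z_1$ when
$Z_1\geq(1+\e)\frac{\log n}{\log\log n}$.
\end{abstract}

\maketitle

\section{Introduction}

Chartrand, Johns, McKeon and Zhang \cite{chartrand} proposed the following quantitative form of
connectivity. Call a path or walk in an edge colored graph {\em rainbow} if no color occurs on it
twice. The {\em rainbow connectivity} $rc(G)$ of a connected graph $G$ is the least number of colors
with which its edges can be colored so that a rainbow path joins each pair of vertices. The survey
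\cite{survey} describes the early work on this parameter.

For the binomial random graph $G(n,p)$, Caro, Lev, Roditty, Tuza and Yuster \cite{caro} located the
threshold for $rc\leq2$, and Heckel and Riordan \cite{heckel} sharpened this to a hitting time result.
He and Liang \cite{heliang} considered any constant number of colors. Frieze and Tsourakakis \cite{FT}
determined $rc(G(n,p))$ asymptotically at the connectivity threshold, and it is their theorem that
concerns us here. (Their paper also bounds the rainbow connectivity of random regular graphs. That
separate result has been improved to $O(\log n)$ in \cite{DFT,KKS,molloy}, and we do not revisit it.)

The proof in \cite{FT} colors the edges at random. For each pair of typical vertices it builds two
isomorphic trees, links their matched leaves by edge disjoint paths, and follows the random colors
through this structure to show that some route is rainbow. Two later papers are close to the subject.
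Bradshaw and Mohar \cite{BM} take $p=c\log n/n$ with $c>1$ constant and find, to within three values,
how many colors a uniformly random coloring needs. They do so by a detailed analysis of a rainbow
breadth first search. Kam\v{c}ev, Krivelevich and Sudakov \cite{KKS} obtain very short proofs of several
bounds on $rc$ by splitting a graph into two connected spanning subgraphs with separate palettes. Their
bound is at least twice the diameter, so it does not give the constant that is needed here.

Throughout, logarithms are natural, $[q]=\{1,\ldots,q\}$, and
\[
L=\frac{\log n}{\log\log n}.
\]
An event holds with high probability (\whp) if its probability tends to $1$ as $n\to\infty$, and we
write $a\sim b$ when $a/b\to1$. We prove the theorem of Frieze and Tsourakakis in the following slightly
sharper form.

\begin{theorem}\label{thm:main}
Let $G=G(n,p)$ with $p=\frac{\log n+\omega}{n}$, where $\omega\to\infty$ and $\omega=o(\log n)$, and let
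$Z_1$ be the number of vertices of degree one in $G$. For every fixed $0<\e<1$, \whp
\[
\max\{Z_1,(1-\e)L\}\leq\max\{Z_1,\diam(G)\}\leq rc(G)\leq\max\{Z_1,(1+\e)L\}.
\]
In particular, \whp\ $rc(G)\sim\max\{Z_1,L\}\sim\max\{Z_1,\diam(G)\}$.
\end{theorem}

The only result on random graphs that we quote is the theorem of Erd\H{o}s and R\'enyi \cite{ER} that
$G(n,p)$ is connected \whp\ when $np-\log n\to\infty$; see also \cite[Chapter 7]{bollobas}.

Section~\ref{sec:sketch} outlines the argument and says which parts are borrowed.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:concl} discusses the exact value of
$rc(G)$.

\section{Sketch of approach}\label{sec:sketch}

The upper bound uses $q=2k+3$ colors on all but the pendant edges, where $k$ is a little larger than
$L/2$.
\begin{enumerate}[{\bf (a)}]
\item Hold back about $n/2$ random edges and set aside the vertices of small degree. What remains has
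minimum degree at least $2q$.
\item Orient the remaining edges along Euler tours, and let every vertex put all $q$ colors on its
outgoing edges.
\item Fix $k$ of the colors. A rainbow walk of length $i$ in these colors can be continued in at least
$k-i$ ways, {\em whichever} colors it has used. A small set $S$ spans at most $2|S|$ edges, so step $i+1$
multiplies the number of reachable vertices by at least $(k-i)/2$, until that number is well above
$\sqrt n$.
\item Apply (c) at $x$ and at $y$ with disjoint sets of colors. One of the edges held back in (a) joins
the two reachable sets in a further color.
\item Two colors are still unused, and this lets us add an edge to a vertex of small degree at each end.
\end{enumerate}

The simplification comes from (b) and (c), which make up Lemma~\ref{lem:grow}. That lemma is
deterministic, and it replaces both the construction of trees and paths in \cite{FT} and the analysis of
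their colors.

From \cite{FT} we keep the lower bound, the division into large and small vertices, the plan of growing
past $\sqrt n$ from both ends, and, with a small change, the coloring at the small vertices.
Lemmas~\ref{lem:small} and~\ref{lem:sparse} are routine estimates of the kind used there. Separate
palettes for the two halves of a path appear in \cite{KKS}, as does the use of an Euler tour to share out
the edges at each vertex. Sets reachable by rainbow paths from a restricted palette are studied in
\cite{BM}. Holding back random edges (sprinkling) and deducing expansion from local sparsity are standard
techniques.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We assume throughout that $n$ is large. We begin with the lower bounds. If $G$ is connected, then a path
between two vertices of degree one uses the edges at both of them, so these $Z_1$ edges need distinct
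colors. Clearly also $rc(G)\geq\diam(G)$. Since $(\log n)^L=n$, the expected number of paths of length at
most $(1-\e)L$ between two given vertices is at most
\[
\sum_{1\leq j\leq(1-\e)L}n^{j-1}p^j\leq\frac Ln\,(2\log n)^{(1-\e)L}=n^{-\e+o(1)}.
\]
Hence \whp\ $\diam(G)\geq(1-\e)L$.

For the upper bound put
\[
k=\left\lceil\left(\tfrac12+\tfrac\e3\right)L\right\rceil,\qquad q=2k+3,\qquad
m=\left\lceil\sqrt n\log n\right\rceil.
\]
Then $q\leq(1+\e)L$, and since $\log k\sim\log\log n$,
\begin{equation}\label{eq:k}
\frac{k!}{2^k}\geq\left(\frac k{2e}\right)^k=n^{1/2+\e/3+o(1)}\geq m.
\end{equation}
It suffices to show that \whp\ $rc(G)\leq\max\{Z_1,q\}$. A rainbow walk contains a rainbow path with the
same ends, so we may work with walks.

Generate $G$ as follows. Independently, each pair of vertices is an edge of a graph $G_1$ with
probability $p_1=p-1/n$, a {\em reserve} edge with probability $1/n$, and neither with probability $1-p$.
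The graph $G$ consists of $G_1$ and the reserve edges. Call a vertex {\em small} if its degree in $G_1$
is at most $2q$, and {\em large} otherwise.

\begin{lemma}\label{lem:small}
Whp, no path of length one or two in $G$ joins two small vertices.
\end{lemma}

\begin{proof}
Let $D$ have the binomial distribution with parameters $n-3$ and $p_1$. As $q=o(\log n)$ and
$np_1\sim\log n$, Markov's inequality gives
\[
\Prob{D\leq2q}\leq4^{2q}\,\E\bigl[4^{-D}\bigr]=4^{2q}\left(1-\tfrac34p_1\right)^{n-3}=n^{-3/4+o(1)}.
\]
Fix a possible path of length one or two, and a set of three vertices containing it. The numbers of
$G_1$-neighbors that its two ends have outside this set are independent copies of $D$, and they are
independent of whether the path lies in $G$. So the expected number of paths as in the statement is at
most $(n^2p+n^3p^2)\,n^{-3/2+o(1)}=n^{-1/2+o(1)}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
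Whp, every set $S$ of at most $2m$ vertices spans at most $2|S|$ edges of $G_1$.
\end{lemma}

\begin{proof}
The probability of failure is at most
\[
\sum_{s=1}^{2m}\binom ns\binom{\binom s2}{2s}p^{2s}
\leq\sum_{s=1}^{2m}\left(\frac{en}s\left(\frac{esp}4\right)^2\right)^s
\leq\sum_{s\geq1}\left(e^3mnp^2\right)^s=o(1),
\]
because $mnp^2=n^{-1/2+o(1)}$.
\end{proof}

The next lemma is the main step. For a set $A$ of colors, an {\em $A$-walk} is a rainbow walk all of
whose colors lie in $A$.

\begin{lemma}\label{lem:grow}
Let $H$ be a graph of minimum degree at least $2q$ in which every set $S$ of at most $m$ vertices spans
at most $2|S|$ edges. Then the edges of $H$ can be colored from $[q]$ so that, for every vertex $x$ and
every $A\subseteq[q]$ with $|A|=k$, at least $m$ vertices can be reached from $x$ by $A$-walks.
\end{lemma}

\begin{proof}
Join a new vertex to all vertices of odd degree, orient each component along an Euler tour, and delete
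the new vertex. Every vertex $v$ now has at least $\lfloor\deg_H(v)/2\rfloor\geq q$ outgoing edges. Color
them so that each of the $q$ colors appears. Every edge leaves exactly one vertex, so this defines a
coloring of $H$. (Walks are not required to respect the orientation.)

Fix $x$ and $A$, and let $R_i$ be the set of vertices reached from $x$ by $A$-walks of length at most
$i$. Thus $\{x\}=R_0\subseteq R_1\subseteq\cdots\subseteq R_k$. Suppose that $|R_k|<m$.

Let $0\leq i<k$ and $v\in R_i$, and choose an $A$-walk of length at most $i$ from $x$ to $v$. It misses at
least $k-i$ colors of $A$, and $v$ has an outgoing edge in each of them. Each of these edges extends the
walk to an $A$-walk, and so has both ends in $R_{i+1}$. Different vertices $v$ contribute different
edges. Therefore $R_{i+1}$ spans at least $(k-i)|R_i|$ edges. It also spans at most $2|R_{i+1}|$ edges,
so
\[
|R_{i+1}|\geq\frac{k-i}2\,|R_i|.
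\]
Multiplying these inequalities and using \eqref{eq:k} gives $|R_k|\geq k!/2^k\geq m$, a contradiction.
\end{proof}

We now use the reserve edges to connect the large vertices, leaving any two prescribed colors unused.

\begin{lemma}\label{lem:large}
Whp, the subgraph of $G$ induced by the large vertices has an edge coloring from $[q]$ with the following
property. For all large $x,y$ and all $F\subseteq[q]$ with $|F|=2$, this subgraph contains a rainbow walk
from $x$ to $y$ that uses no color of $F$.
\end{lemma}

\begin{proof}
Expose $G_1$ only. Whp, no vertex has two small neighbors in $G_1$ (by Lemma~\ref{lem:small}) and the
conclusion of Lemma~\ref{lem:sparse} holds. Fix any $G_1$ with these two properties. The subgraph $H$ of
$G_1$ induced by the large vertices has minimum degree at least $2q$, so we can color it as in
Lemma~\ref{lem:grow}.

For each triple $(x,y,F)$, fix a partition $[q]\setminus F=A\cup B\cup\{c\}$ with $|A|=|B|=k$. Fix also a
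set $X$ of $m$ vertices reached from $x$ by $A$-walks in $H$, and a set $Y$ of $m$ vertices reached from
$y$ by $B$-walks in $H$. The required walk exists if $X$ and $Y$ intersect, or if an edge of color $c$
joins them.

Now expose the reserve edges, and give each one that joins two large vertices an independent, uniformly
random color from $[q]$. Suppose that $X$ and $Y$ are disjoint. By Lemma~\ref{lem:sparse}, at least
$m^2-4m$ of the pairs between them are not edges of $G_1$. Each of these independently becomes a reserve
edge of color $c$ with probability $\frac1{(1-p_1)nq}\geq\frac1{nq}$. The probability that none does is
at most
\[
\exp\left(-\frac{m^2-4m}{nq}\right)\leq\exp\left(-\frac{\log^2n}{2q}\right)\leq n^{-\frac14\log\log n}.
\]
There are at most $n^2q^2$ triples, so \whp\ the coloring works for all of them.
\end{proof}

It remains to attach the small vertices. Assume that $G$ is connected and that the conclusions of
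Lemmas~\ref{lem:small} and~\ref{lem:large} hold, and take the coloring from Lemma~\ref{lem:large}. Every
edge not yet colored has one small end and one large end. The vertices of degree one in $G$ are small.
Give their edges the distinct colors $1,\ldots,Z_1$. Every other small vertex has at least two edges in
$G$. Give one of them color $1$ and the rest color $2$. In all we have used at most $\max\{Z_1,q\}$
colors.

Let $x,y$ be distinct vertices. If $x$ is small, choose an edge $xx'$ of $G$, and otherwise put $x'=x$.
Define $y'$ in the same way. When $x$ and $y$ are both small, we choose the two edges to have different
colors. This is automatic if both have degree one, and otherwise one of them has edges of two colors to
choose from. The vertices $x',y'$ are large, so Lemma~\ref{lem:large} gives a rainbow walk from $x'$ to
$y'$ that avoids the colors of the (at most two) chosen edges. Adding those edges gives a rainbow walk
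from $x$ to $y$. Hence $rc(G)\leq\max\{Z_1,q\}$, and Theorem~\ref{thm:main} follows. \qed

\section{Conclusion}\label{sec:concl}

Frieze and Tsourakakis \cite{FT} conjectured that \whp\ $rc(G)=\max\{Z_1,\diam(G)\}$ exactly. Our
coloring spends no extra colors on the small vertices, and so Theorem~\ref{thm:main} confirms this when
$Z_1\geq(1+\e)L$. That is the case \whp\ at the bottom of the range of $p$. Indeed,
\[
\E Z_1=n(n-1)p(1-p)^{n-2}\sim e^{-\omega}\log n
\]
and
\[
\E[Z_1(Z_1-1)]=n(n-1)\left(p(1-p)^{2n-4}+(n-2)^2p^2(1-p)^{2n-5}\right)\sim(\E Z_1)^2.
\]
If $\omega\to\infty$ and $\omega\leq\log\log\log n-1$, then $\E Z_1\geq(e-o(1))L$. Chebyshev's inequality
then shows that \whp\ $Z_1\geq2L$, and hence \whp\ $rc(G)=Z_1$.

When the diameter is the larger term, our argument gives only $rc(G)\sim\diam(G)$. It would be
interesting to know whether equality holds there too.

\end{document}
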